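\documentclass{article}

\usepackage{booktabs}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\def\E{\mathsf{E}}
\def\EXP{\mathsf{EXP}}
\def\PSPACE{\mathsf{PSPACE}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}

\title{Is one orbit easier to predict than all of them?\\
The complexity of a three-body ephemeris.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theory of motion is built for one system, whose masses and initial state are
fixed, and is then evaluated at many moments $t$. The known lower bounds for the
three-body problem do not cover this situation. They let the initial state vary,
either as an oracle or as a part of the input.

Can a three-body system be predicted quickly when $t$ is the only input? We show
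that in general it cannot, even if its initial state is computable in polynomial
time. No unproved assumption from complexity theory is needed.

For any three positive polynomial-time computable masses, not all equal, we
construct a bounded planar orbit that stays away from collisions and whose size
at time $t$ is $\EXP$-complete to approximate within a prescribed constant
factor. In the Sitnikov problem, with a massless or a light third body, we
construct an orbit for which a mutual distance is $\EXP$-complete to approximate
within the factor $t^{1/3-\delta}$. The exponent $1/3$ is optimal, and all the
data of this orbit except one are rational. This answers, for polynomial-time
computable data, a question of Doron-Arad and Mossel (2026).
\end{abstract}

\section*{Introduction}

Numerical integration reaches the moment $t$ in a number of steps that grows like
$t$. An analytical theory is meant to do better: its cost should be polynomial in
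$\log t$, the length of the binary record of $t$. Vasiliev and Pavlov (2017a,
2017b) asked whether this speed can be had without loss of accuracy. They proved
that it cannot for a machine that serves all initial states of the Sitnikov
problem, because such a machine has to read a number of digits of the state
proportional to $t$.

An analytical theory, however, does not have to serve all initial states. It is
made for one of them and may use everything that is known about it. For example,
a periodic orbit, however unstable, is evaluated by reducing $t$ modulo the
period. So it remains conceivable that every system with easily computable data
has a fast theory of its own. In this work we prove that this is false.

We first review the known hardness results and state the problem for a single
orbit. Then we treat the Sitnikov problem, where the proof is self-contained and
the admissible error is determined sharply. After that we pass to three bodies
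with general masses, and we finish with upper bounds and consequences.

\section*{Chaos and hardness in the three-body problem}

Sitnikov (1960) found oscillatory motions, and Alexeyev (1968--1969) and Moser
(1973) described them by symbolic dynamics. Guardia, Mart\'in, Paradela and Seara
(2022) obtained hyperbolic symbolic dynamics in the planar problem for all
positive masses that are not all equal.

The lower bound of Vasiliev and Pavlov rests on Alexeyev's theorem and counts the
digits supplied by an oracle. For finite inputs, Reif and Tate (1993) proved
$\PSPACE$-hardness for a growing number of charged particles. The strongest result
known to us is due to Doron-Arad and Mossel (2026). They proved that it is
$\PSPACE$-hard to approximate a mutual distance in the planar three-body problem
when the masses, the initial state and the time are rational inputs. This excludes
a fast algorithm provided that $\mathsf{P}\ne\PSPACE$. Their mass ratio tends to
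zero as the input grows, and they ask whether hardness persists when masses,
positions and velocities are fixed and only the time is given.

The idea of writing information into the itinerary of a chaotic orbit is old; see
Brudno (1982) and Moore (1990). Alexeyev's theorem by itself yields orbits that no
machine can predict, but it says nothing about the cost of computing their initial
states. We need an initial state that is cheap to compute. We also need each piece
of information to become visible at a moment that can be found without following
the orbit.

\section*{The computational complexity of an ephemeris}

The gravitational constant is $1$ throughout. We use the standard notion of an
easily computable real number (Ko and Friedman, 1982). It includes all algebraic
numbers and $\pi$.

\begin{Def}
A real number is polynomial-time computable if a Turing machine finds it within
$2^{-k}$ in time polynomial in $k$. A system of bodies is \emph{explicit} if its
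masses, initial positions and initial velocities are polynomial-time computable.
\end{Def}

Fix an explicit system and a distance $R(t)>0$ measured in it. The only input is
now an integer $t\ge2$ written in binary. There is no oracle.

\begin{Def}
An \emph{$\alpha$-ephemeris} is a function that assigns to every $t$ a rational
number between $R(t)/\alpha(t)$ and $\alpha(t)R(t)$. We call $R$
\emph{$\EXP$-complete within the factor $\alpha$} if some $\alpha$-ephemeris is
computable in time polynomial in $t$, and every language in $\EXP$ can be decided
in polynomial time with one query to an arbitrary $\alpha$-ephemeris.
\end{Def}

The class $\E$ consists of the sets $L$ of positive integers for which $n\in L$
can be decided in time polynomial in $n$, that is, in time $2^{O(\log n)}$. It
contains the set $L_0$ of codes of triples (machine, word, binary number $s$) such
that the machine accepts the word within $s$ steps. This set is $\EXP$-complete.
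By the time hierarchy theorem (Hartmanis and Stearns, 1965), it cannot be decided
in time $O(n^c)$ for some $c>0$.

We use numerical integration in the following known form (cf.\ Pouly and
Gra\c{c}a, 2016).

\begin{Lem}\label{integrate}
Fix polynomial-time computable masses. Consider solutions whose mutual distances
are bounded below, and whose speeds are bounded above, by fixed positive
constants. Their state at time $t$ can be computed within $2^{-k}$ from $O(t+k)$
digits of the initial state, in time polynomial in $t$ and $k$.
\end{Lem}

\begin{proof}
The right-hand side of Newton's equations is holomorphic and bounded in a complex
neighborhood of fixed radius of every such state. Hence the Taylor series of the
solutions converge on discs of fixed radius, and a step of fixed small length
multiplies an error by at most a constant. It suffices to make $O(t)$ steps with
local error $2^{-C(t+k)}$. This takes Taylor polynomials of degree $O(t+k)$, which
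are found in polynomial time by power series arithmetic.
\end{proof}

\section*{Computational complexity of ephemerides for the $N$-body problem}

For an explicit elliptic two-body orbit, one reduces $t$ modulo the period, which
needs $O(\log t)$ digits, and applies Lemma~\ref{integrate} on a bounded interval.
The cost is polynomial in $\log t$. Our aim is to show that with $N=3$ the cost
can be as large as Lemma~\ref{integrate} allows, up to a polynomial.
Table~\ref{compare} places this next to the earlier results.

\begin{center}
\small
\def\arraystretch{1.2}
\begin{tabular}{p{1.8cm} p{2.6cm} p{2.9cm} p{3cm}}
\toprule
 & \textbf{Vasiliev and Pavlov} & \textbf{Doron-Arad and Mossel} & \textbf{This work}\\
\midrule
Masses & fixed, one is zero & input, ratio tends to zero & fixed\\
\midrule
Initial state & oracle & rational input & fixed, polynomial-time computable\\
\midrule
Result & many digits must be read & $\PSPACE$-hard & $\EXP$-complete\\
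\midrule
Hypothesis for a time bound & none & $\mathsf{P}\ne\PSPACE$ & none\\
\midrule
Error factor, input length $\ell$ & (additive error) & $2^{\ell^{1/5}}$ &
$2^{(1/3-\delta)\ell}$ in Theorem~\ref{main}\\
\bottomrule
\end{tabular}
\captionof{table}{Lower bounds for the three-body problem}
\label{compare}
\end{center}

\section*{Sitnikov problem}

We allow the third body to have a mass $m\ge0$, and give each of the other two the
mass $(1-m)/2$. The pair starts at the points $\pm(1/2,0,0)$ with velocities
$\pm(e/2,1/2,0)$. The third body starts at the origin with velocity $(0,0,v)$ and
stays on the axis of symmetry. We assume that $e>0$ is small and
\[
0\le m\le e^3,\qquad 19/10\le v\le3 .
\]
For $m=0$ this is the Sitnikov problem with eccentricity $e$.

Let $u$ be the distance within the pair, $z$ the height of the third body over the
plane of the pair, and $R=\sqrt{z^2+u^2/4}$ its distance to either of the others.
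Then
\begin{equation}\label{motion}
\ddot z=-\frac{z}{R^3},\qquad
\ddot u=\frac1{u^3}-\frac{1-m}{u^2}-\frac{mu}{R^3},
\end{equation}
with $u=1$, $\dot u=e$, $z=0$, $\dot z=v$ at $t=0$. The energies
\[
h=\frac{\dot z^2}2-\frac1R,\qquad W=\frac{\dot u^2}2+\frac1{2u^2}-\frac{1-m}u
\]
satisfy
\begin{equation}\label{energy}
\dot h=\frac{u\dot u}{4R^3},\qquad W+4mh=\mathrm{const}.
\end{equation}
Let $\phi(t)$ be the osculating mean anomaly of the pair, continued as a real
function with $0\le\phi(0)<2\pi$. Let $\nu(W)=(-2W)^{3/2}/(1-m)$ be the osculating
mean motion. In this section all constants are absolute, and $a\asymp b$ means
that $a/b$ lies between two positive constants.

\begin{Lem}\label{apriori}
For small $e$ the solution exists for all $t\ge0$, and $|h|\le4$. Moreover,
\[
u=1+O(e),\quad u\dot u=e\sin\phi+O(e^2),\quad
\dot\phi=\nu(W)+O(e^2R^{-3})=1+O(e).
\]
\end{Lem}

\begin{proof}
While $|h|\le4$, (\ref{energy}) gives $W=(e^2-1)/2+O(m)$. The square of the
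osculating eccentricity is $1+2W/(1-m)^2=e^2+O(e^3)$. Kepler's formulas now give
the first two estimates. The third follows because
$\partial\phi/\partial\dot u=O(1/e)$ and the perturbing force is $O(mR^{-3})$.

It remains to see that $|h|$ never reaches $4$. We have $h\ge-2/u>-3$ and
$h(0)\le5/2$. On an interval where $h\ge1$ we have $|\dot z|\ge1$, so
$\int R^{-3}\d t=O(1)$ and $h$ changes by $O(e)$.
\end{proof}

All zeros of $z$ are simple, since otherwise $z\equiv0$. An \emph{excursion} is a
maximal interval on which $z\ne0$, and its \emph{height} is $Z=\sup|z|$. On an
excursion $|z|$ is strictly concave. Either it has an apex and returns to zero, or
it increases to $Z=\infty$. Put $R_0(z)=\sqrt{z^2+1/4}$, so that $R\asymp R_0$.
Integration of $\dot z\,\d\dot z=-zR^{-3}\d z$ gives
\begin{equation}\label{speed}
\dot z^2\asymp\frac1{R_0(z)}-\frac1{R_0(Z)}\quad(Z<\infty),\qquad
\dot z^2\ge\frac{c}{R_0(z)}\quad(Z=\infty).
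\end{equation}

\begin{Lem}\label{excursion}
On an excursion of height $Z\ge2$ the following holds.
\begin{enumerate}[(a)]
\item The part where $|z|\ge y\ge0$ contributes $O((1+y)^{-3/2})$ to
$\int R^{-3}\d t$.
\item If $Z<\infty$, the duration is $\asymp Z^{3/2}$, and $R\asymp(1+s)^{2/3}$,
where $s$ is the time to the nearer end.
\item If $Z<\infty$, then $h=O(1/R)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $|z|\le1$ the speed is bounded below. For $|z|\ge1$ put $w=1/R_0(z)$ and
$w_0=1/R_0(Z)$. By (\ref{speed}),
$R^{-3}\d t\le Cw(w-w_0)^{-1/2}|\d w|$, which gives (a). For finite $Z$ the speed
is $\asymp(1+|z|)^{-1/2}$ below the height $Z/2$, and the time spent above it on
either leg is $\asymp Z^{3/2}$. This gives (b). At the apex $h=-1/R$, so (c)
follows from (\ref{energy}) and (a).
\end{proof}

The next lemma is the only source of chaos that we need. For $m=0$ it is a form of
the classical splitting computation (Moser, 1973).

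\begin{Lem}\label{kick}
Let $e$ be small and $T_0=e^{-3}$. Let a zero $\tau$ of $z$ end an excursion of
duration at least $T_0$. If $\sin\phi(\tau)\ge1/2$, then $z$ has no later zero. If
$\sin\phi(\tau)\le-1/2$, then the next zero comes within time $T_0$.
\end{Lem}

\begin{proof}
By Lemma~\ref{excursion}, $h=O(e^2)$ at the apex before $\tau$, and $h(\tau)=O(e)$.
Let $z_0(s)$ be the solution of $\dot z_0=\sqrt{2/R_0(z_0)}$ with $z_0(0)=0$. As
$e\to0$, uniformly for bounded $s$,
\[
|z(\tau+s)|\to|z_0(s)|,\qquad \phi(\tau+s)-\phi(\tau)\to s .
\]
In particular, the height of the next excursion tends to infinity. Let $h_+$ be the
value of $h$ at the next apex, or its limit at $t=\infty$ if there is no apex.
Integrate (\ref{energy}) from the preceding apex, using Lemma~\ref{excursion}(a)
for the tails. With the even function $g(s)=R_0(z_0(s))^{-3}$ we get
\begin{equation}\label{melnikov}
h_+=\frac e4\bigl(\kappa\sin\phi(\tau)+o(1)\bigr),\qquad
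\kappa=2\int_0^\infty g(s)\cos s\,\d s .
\end{equation}

Let us check that $\kappa>0$. The function $g$ decreases for $s>0$. Since
$\dot z_0\le2$, we have $z_0(1/4)\le1/2$ and $g(1/4)\ge2^{3/2}$. Since
$\dot z_0>1$ while $0\le z_0\le3/2$, we have $z_0(\pi/2)\ge3/2$ and
$g(\pi/2)\le(5/2)^{-3/2}$. The second mean value theorem, applied on
$[\pi/2,\infty)$, gives
\[
\kappa/2\ge g(1/4)\sin(1/4)-2g(\pi/2)>0.69-0.51>0 .
\]

If there is a next apex, then $h_+<0$; if there is none, then $h_+\ge0$. So
(\ref{melnikov}) proves the first claim. In the second case it gives an apex with
$1/R\ge ce$, and the excursion lasts $O(e^{-3/2})<T_0$.
\end{proof}

\section*{Computational complexity of ephemerides for the Sitnikov problem}

From here on, constants may depend on the fixed parameters of the system.

\begin{Thm}\label{main}
Let $e>0$ be a sufficiently small rational number and let $m\in[0,e^3]$ be
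rational. For every $L\in\E$ and every integer $b\ge3$ there are a polynomial-time
computable $v$ and integers $t_n\asymp n^{b+1}$, computable in time polynomial in
$\log n$, such that for all large $n$
\begin{equation}\label{gap}
R(t_n)\ge c\,n^{2b/3}\ \text{ if } n\in L,\qquad
R(t_n)\le C\,n^{4/3}\ \text{ if } n\notin L .
\end{equation}
Consequently, for every $\delta\in(0,1/3)$ there is an explicit system in which
$R$ is $\EXP$-complete within the factor $t^{1/3-\delta}$. For some $c'>0$, no
machine computes an ephemeris with this factor in time $O(t^{c'})$.
\end{Thm}

The proof is a shooting argument in the manner of Wa\.zewski (1947), carried out by
bisection. The difficulty is that a trial value of $v$ may follow the desired
itinerary for a very long time before showing on which side it misses. We leave
part of the itinerary free and choose it so that each trial value misses soon.

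\begin{proof}
\textit{Early and late orbits.}
Consider a list of integers $N_1<N_2<\dots$ with $N_1\ge T_0$ and all gaps at least
$T_0$. Let $\tau_k$ be the $k$-th positive zero of $z$, and put
\[
d_k(v)=\phi(\tau_k)-2\pi N_k ,
\]
with $d_k=+\infty$ if this zero does not exist. Since zeros are simple, $d_k$ is a
continuous function with values in $(-\infty,+\infty]$. Call $v$ \emph{late} if for
some $k$
\[
|d_j|<\pi/2\ \text{ for all } j<k,\qquad d_k>\pi/6 .
\]
Call it \emph{early} if the same holds with $d_k<-\pi/6$. Both properties are open,
and each is witnessed by a finite part of the list.

No $v$ has both properties. Indeed, let $|d_j|<\pi/2$ for all $j\le k$. Since
$\dot\phi\le2$, the $k$-th excursion lasts at least $T_0$, and Lemma~\ref{kick}
applies. If $d_k>\pi/6$, it gives $d_{k+1}=+\infty$. If $d_k<-\pi/6$, it gives
$d_{k+1}\le2T_0-2\pi T_0<-\pi/2$. So a later index cannot witness the opposite
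property.

The value $v=3$ is late, because the body never returns. The value $v=19/10$ is
early, because for $e=m=0$, and hence for small $e$, the body returns in a bounded
time. The same comparison shows that the first excursion has height at least $2$
for all admissible $v$.

\smallskip\noindent\textit{Construction of the list and of $v$.}
Put $X_n=n^{b+1}$, fix $n_0$ with $n_0^2>T_0+1$, and let $N_1=X_{n_0}$. At the start
of stage $n\ge n_0$, the list ends with $X_n$ or $X_n+1$. We also have an interval
with one early and one late endpoint, both witnessed by the list written so far.
The first interval is $[19/10,3]$. Stage $n$ has three steps.

\begin{enumerate}
\item If $n\notin L$, append the numbers $X_n+n^2,\,X_n+2n^2,\dots$ that do not
exceed $X_{n+1}-n^2$. If $n\in L$, append nothing.

\item Integrate the orbit of the midpoint of the interval, at most until $\phi$
passes $2\pi(X_{n+1}+2)$. For the listed indices in turn, compute $d_j$ within
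$1/10$, or detect that it exceeds $\pi$. Stop at the first index for which the
result exceeds $\pi/3$ in absolute value. If there is such an index, it witnesses
that the midpoint is early or late; in this case append $X_{n+1}$.

If there is none, all listed indices have $|d_j|<\pi/2$. The computed phase of the
next zero cannot be within $\pi/3$ of both $2\pi X_{n+1}$ and $2\pi(X_{n+1}+1)$.
Append whichever of $X_{n+1}$, $X_{n+1}+1$ it misses. Again the midpoint is early
or late, and we know which.

\item Replace the endpoint of the same kind by the midpoint.
\end{enumerate}

Every excursion examined in step 2 is either the first one or follows an excursion
of duration at least $T_0$. So its height is at least $2$. By (\ref{speed}) and
concavity, $|z|\ge c\min(1,s)$ on it, where $s$ is the time to the nearer end.
Therefore the zeros and their phases are found by sampling the orbit with a
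constant step and constant accuracy. The integration time is $O(n^{b+1})$ and the
midpoint has $O(n)$ digits. By Lemmas~\ref{integrate} and~\ref{apriori}, and since
$L\in\E$, stage $n$ takes time polynomial in $n$.

Each stage halves the interval. So the intervals shrink to a polynomial-time
computable number $v$. It is a limit of early values and also of late values. The
two sets are open and disjoint, so $v$ belongs to neither. Hence
\begin{equation}\label{follow}
|d_k(v)|\le\pi/6\quad\text{for all } k,
\end{equation}
since the first index violating (\ref{follow}) would be a witness.

\smallskip\noindent\textit{From phase to time.}
Let $\omega=\nu(W+4mh)$. By (\ref{energy}) this is a constant. It is an algebraic
function of $v$, and so is polynomial-time computable. Lemmas~\ref{apriori}
and~\ref{excursion}(c) give $\dot\phi-\omega=O(1/R)$. By
Lemma~\ref{excursion}(b), an excursion of duration $T$ changes $\phi-\omega t$ by
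$O(T^{1/3})$. The excursions prescribed at stage $i$ have total duration $O(i^b)$,
and each lasts at least $ci^2$. Together they contribute $O(i^{b-4/3})$. Thus, up
to the end of the excursions of stage $n$,
\[
\phi(t)=\omega t+O(n^{b-1/3}).
\]
Let $t_n$ be an integer within $1$ of $\pi(X_n+X_{n+1})/\omega$. Finding it needs
only $O(\log n)$ digits of $\omega$. The phase $\phi(t_n)$ is within $o(n^b)$ of
the middle of $[2\pi X_n,2\pi X_{n+1}]$, an interval of length $\asymp n^b$. If
$n\in L$, then $t_n$ lies in one long excursion, at distance $\asymp n^b$ from both
ends. Otherwise it lies in an excursion of duration $O(n^2)$.
Lemma~\ref{excursion}(b) gives (\ref{gap}).

\smallskip\noindent\textit{Hardness.}
Take $L=L_0$ and $b+1>1/\delta$. By (\ref{gap}), a $t^{1/3-\delta}$-ephemeris at
$t_n$ exceeds $n^{(b+2)/3}$ exactly when $n\in L_0$, for all large $n$. This gives
the reduction, and the lower bound for $L_0$ gives the time bound. The upper bound
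is Lemma~\ref{integrate}.
\end{proof}

\section*{Computational complexity of ephemerides for general masses}

We now turn to the planar problem and let $R(t)$ be the largest of the three mutual
distances. Put the center of mass at rest at the origin, and factor out rotations
by referring all vectors to axes in which the first two bodies lie on a horizontal
line. This gives an analytic flow in seven coordinates. It preserves the energy and
the angular momentum, and these integrals are independent away from relative
equilibria. We use the following result.

\begin{Thm}[Guardia, Mart\'in, Paradela and Seara, 2022]\label{gmps}
Let the three masses be positive and not all equal. On a suitable common level of
the energy and the angular momentum, the reduced flow has a Poincar\'e map with a
hyperbolic invariant set on which it is conjugate to the shift on $\N^{\Z}$. The
corresponding solutions are free of collisions. Some of them are oscillatory:
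$\liminf R(t)<\infty$ and $\limsup R(t)=\infty$ as $t\to+\infty$.
\end{Thm}

Let $\gamma$ be the periodic orbit that corresponds to a constant sequence, and let
$P$ be its period.

\begin{Lem}\label{homoclinic}
For any $D'$ and $T'$ there is an orbit $\Gamma$ homoclinic to $\gamma$ such that
$\gamma\cup\Gamma$ is a compact hyperbolic set and $R>D'$ along an arc of $\Gamma$
of duration $T'$.
\end{Lem}

\begin{proof}
On an oscillatory orbit the moment of inertia $I\asymp R^2$ has arbitrarily high
local maxima. The Lagrange--Jacobi identity bounds $\ddot I$ below by four times
the energy. So near a high enough maximum, $R>D'$ for a time $T'$. Keep a long
central part of the symbolic sequence of this orbit, and replace all other symbols
by the symbol of $\gamma$. By continuity, the resulting orbit has the required arc.
\end{proof}

\begin{Thm}\label{general}
Let the masses be positive, polynomial-time computable and not all equal, and let
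$\Lambda>1$. There are a rational $D>0$ and an integer $K$ with the following
property. For every $L\in\E$ there is an explicit planar system with these masses
whose mutual distances stay between two positive constants for all $t\ge0$, and in
which, for all $n\ge1$,
\[
R(Kn)\ge\Lambda D\ \text{ if } n\in L,\qquad R(Kn)\le D\ \text{ if } n\notin L .
\]
\end{Thm}

Here there may be several unstable directions, so bisection does not apply. We use
the contraction proof of the shadowing lemma of Anosov and Bowen (see Katok and
Hasselblatt, 1995), keeping track of its cost. The orbit is kept on schedule by
making it wait near $\gamma$.

\begin{proof}
Take a rational $D>2\max_\gamma R$. Choose $\Gamma$ by Lemma~\ref{homoclinic} with
$D'=2\Lambda D$ and $T'=4P+10$.

\smallskip\noindent\textit{A finite graph of maps.}
Cut the level set by a rational hyperplane transversal to $\gamma$ at a point $p$.
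Near $p$, four of the coordinates form a chart on this section. The orbit $\Gamma$
meets the section in points $q_i$ that converge exponentially to $p$ as
$i\to\pm\infty$. We choose them so that the arc from $q_0$ to $q_1$ contains the arc
of Lemma~\ref{homoclinic}, while every other arc from $q_i$ to $q_{i+1}$ is one turn
near $\gamma$. Following these arcs defines a map near the compact set
$\{p\}\cup\{q_i\}$, and this set is hyperbolic for it.

Using an adapted norm, choose affine coordinates $(x,y)$ centered at each point of
this set and depending continuously on the point, so that the derivative of the map
is $\mathrm{diag}(A,B)$ with $\|A^{-1}\|,\|B\|<\lambda$. Here $\lambda<1$ is a
constant. We use the norm $\max(|x|,|y|)$.

For large $M$ form the graph with a \emph{loop} $p\to p$ and a \emph{handle}
\[
p\to q_{-M}\to\dots\to q_M\to p .
\]
For each edge, write the map in the coordinates of the initial and the final
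vertex:
\begin{equation}\label{edge}
(x,y)\mapsto(Ax+w^u(x,y),\ By+w^s(x,y)).
\end{equation}
By compactness, on a ball whose radius does not depend on $M$, the Lipschitz
constant of $w=(w^u,w^s)$ is less than $(1-\lambda)/2$ for all large $M$. The value
$w(0)$ is exponentially small in $M$. The flight times along the edges have
Lipschitz constants independent of $M$.

These estimates survive a sufficiently small change of the finitely many data. So we
may make the values of the two integrals, the affine coordinates and the matrices
$A,B$ rational, changing them by amounts exponentially small in $M$. The maps
(\ref{edge}) and the flight times are then computable within $2^{-k}$ in time
polynomial in $k$. Indeed, the flow is computed by Lemma~\ref{integrate}. The chart
and the time of arrival solve nondegenerate analytic equations, and near the
vertices Newton's iteration with a fixed rational matrix solves these at a geometric
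rate.

\smallskip\noindent\textit{The orbit of a path.}
Take an infinite path starting at $p$, and let $A_j,B_j,w_j$ belong to its edge
number $j\ge0$. On sequences $(x_j,y_j)_{j\ge0}$ consider the operator
\[
x_j'=A_j^{-1}\bigl(x_{j+1}-w_j^u(x_j,y_j)\bigr),\qquad
y_0'=0,\qquad y_{j+1}'=B_jy_j+w_j^s(x_j,y_j).
\]
In the supremum norm it is a contraction with constant $\theta=(1+\lambda)/2$. It
preserves the ball of radius $r=\max|w(0)|/(1-\theta)$, which is exponentially small
in $M$. Its fixed point is an orbit of the maps (\ref{edge}). This is a solution of
the three-body problem that stays in a small neighborhood of $\gamma\cup\Gamma$.

The $k$-th iterate of the zero sequence is within $r\theta^k$ of the fixed point, and
its $j$-th entry depends only on the first $j+k$ edges. This has two consequences.
First, the $j$-th entry of the fixed point can be computed within $2^{-k}$ from
$O(j+k)$ edges, in time polynomial in $j$ and $k$; rounding errors add up as a
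geometric series. Second, if two paths share their first $J$ edges, their $j$-th
entries differ by at most $2r\theta^{J-j}$ for $j\le J$.

Since $Mr\to0$, we can fix $M$ so large that the following holds for every path.
\begin{enumerate}[(i)]
\item A loop lasts between $P/2$ and $2P$, and $R\le D$ during it.
\item There are rational constants $0<a\le H$, independent of the path, such that a
handle lasts at most $H$, and if it is entered at time $S$, then $R(t)\ge\Lambda D$
for $|t-S-a|\le2P+2$.
\item The time needed to traverse the first $J$ edges changes by at most $1$ when the
later edges are changed.
\end{enumerate}
For (ii), the $O(M)$ flight times along a handle each differ by an exponentially
small amount from those along $\Gamma$. For (iii), the change is at most
$C\sum_{j<J}r\theta^{J-j}=O(r)$.

\smallskip\noindent\textit{The schedule.}
Fix an integer $K\ge10(H+P+2)$. To \emph{estimate} the duration of a finite path
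ending at $p$, continue it by loops and compute the duration of the finite part
within $1$. This takes time polynomial in its length. By (iii), the estimate is
within $2$ of the true duration under any continuation.

We build the path in stages $n=1,2,\dots$, starting with the empty path. Before
stage $n$ it ends at $p$ and its true duration is at most $Kn-K/2$.

If $n\in L$, append loops until the estimate exceeds $Kn-a$, and then append a
handle. The handle is entered at a time $S$ with $|S+a-Kn|\le2P+2$, so
$R(Kn)\ge\Lambda D$ by (ii).

If $n\notin L$, append loops until the estimate exceeds $Kn+2$. The moment $Kn$ then
falls on a loop, so $R(Kn)\le D$ by (i).

In both cases the new duration is at most $Kn+H+2P+4\le K(n+1)-K/2$, and the
construction continues. Each stage adds at least one edge and at most a constant
number of them, and it takes time polynomial in $n$. Hence the first $k$ edges are
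computable in time polynomial in $k$, and the point $(x_0,0)$ is polynomial-time
computable. It gives the required initial state.
\end{proof}

\begin{Cor}\label{average}
Fix masses as in Theorem~\ref{general}, a constant $\alpha>1$ and an integer
$k\ge1$. Among the explicit systems of that theorem there are:
\begin{enumerate}[(a)]
\item one in which $R$ is $\EXP$-complete within the factor $\alpha$;
\item one in which every machine that runs in time $O(t^k)$ approximates $R(t)$
within the factor $\alpha$ for at most a fraction $1/2+o(1)$ of the moments
$t=K,2K,\dots,nK$, as $n\to\infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
Take $\Lambda>\alpha^2$. Comparing an approximation of $R(Kn)$ with a fixed rational
between $\alpha D$ and $\Lambda D/\alpha$ decides whether $n\in L$. For (a) take
$L=L_0$ and use Lemma~\ref{integrate}.

For (b) we need a set in $\E$ that cannot be guessed. Such sets are well known (cf.\
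Wilber, 1983), and here is a short construction. For $i\le n$, let $a_i(n)=\pm1$ be
the answer of the $i$-th machine on $n$ within $n^{k+1}$ steps, with $+1$ as the
default. For $i>n$ put $a_i(n)=0$. Choose signs $s_1,s_2,\dots$ in turn, taking the
$s_n$ that minimizes the Euclidean norm of the vector
\[
\Delta(n)=\Bigl(2^{-i}\sum_{j\le n}s_ja_i(j)\Bigr)_{i\ge1}.
\]
By the parallelogram law, $\|\Delta(n)\|^2\le\|\Delta(n-1)\|^2+1$. Hence
$|\sum_{j\le n}s_ja_i(j)|\le2^i\sqrt n$. The set $L=\{n:s_n=1\}$ is in $\E$, and every
machine running in time $O(n^k)$ guesses it with frequency $1/2+o(1)$.
\end{proof}

\section*{Upper bounds of computational complexity}

The class in Theorems~\ref{main} and~\ref{general} cannot be enlarged. By
Lemma~\ref{integrate}, an explicit system that stays away from collisions has an
accurate ephemeris computable in time polynomial in $t$. So the sets $L$ that can be
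realized as in Theorem~\ref{general} are exactly the members of $\E$. For the hard
orbits, the cost of the best ephemeris is polynomially related to the cost of
numerical integration.

The exponent $1/3$ in Theorem~\ref{main} cannot be enlarged either. Take any solution
covered by Lemma~\ref{apriori}. If the third body escapes with a positive limiting
speed, then $R(t)\asymp t$. Otherwise $\dot z^2=O(1/R)$, by the integration that gave
(\ref{speed}), and so $c\le R(t)\le Ct^{2/3}$. In the first case the guess $t$ is
correct within a constant factor. In the second case the guess $t^{1/3}$ is correct
within the factor $O(t^{1/3})$.

\section*{Implications of the bounds}

There are explicit three-body systems for which no analytical theory, and no other
procedure, gives even the rough size of the configuration in time polynomial in
$\log t$. The procedure may be designed for that one system. Precomputed coefficients
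are unlikely to help: circuits of size polynomial in $\log T$, valid for all $t\le T$,
would give polynomial-size circuits for all of $\EXP$.

Theorem~\ref{main} also implies the oracle result of Vasiliev and Pavlov for the
eccentricities considered here. A polynomial-time oracle machine, supplied with the
digits of our $v$ by their polynomial-time algorithm, would compute a fast ephemeris.

The limits of these statements should be kept in view. The set $L$ is written in the
initial state. The bodies bring its distant digits to the surface; we do not claim
that they compute $L$ on their own. For this reason our theorems and that of
Doron-Arad and Mossel do not imply each other. We answer their question for
polynomial-time computable data, and it stays open if all the fixed data must be
rational. Our orbits are also specially constructed. Three equal masses are not
covered, and nothing is claimed about the actual Solar system.

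\section*{From dynamical chaos to computational complexity}

Vasiliev and Pavlov (2017b) noted the lack of results leading from the dynamics of a
flow to computational complexity. The proof of Theorem~\ref{general} gives one, since
it uses little that is specific to gravitation.

Consider a polynomial vector field with rational coefficients that has a hyperbolic
periodic orbit $\gamma$ and a transversal homoclinic orbit. The same construction
yields a polynomial-time computable point whose trajectory passes along the handle
during $[Kn-K/2,\,Kn+K/2]$ exactly when $n\in L$. A bounded number of samples of the
state in this interval, taken with constant accuracy, shows whether the trajectory has
left a neighborhood of $\gamma$. So in such a system a single transversal homoclinic
orbit forces the existence of an explicit trajectory that is $\EXP$-hard to follow.

\section*{References}
\begingroup
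\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

Alexeyev V.\,M. (1968--1969). Quasirandom dynamical systems I--III. \textit{Mat. Sb.}
76, 77, 78.

Brudno A.\,A. (1982). Entropy and the complexity of the trajectories of a dynamical
system. \textit{Trudy Moskov. Mat. Obshch.} 44.

Doron-Arad I., Mossel E. (2026). The three-body problem is computationally hard.
arXiv:2612.22767.

Guardia M., Mart\'in P., Paradela J., Seara T.\,M. (2022). Hyperbolic dynamics and
oscillatory motions in the 3 body problem. arXiv:2207.14351.

Hartmanis J., Stearns R.\,E. (1965). On the computational complexity of algorithms.
\textit{Trans. Amer. Math. Soc.} 117.

Katok A., Hasselblatt B. (1995). \textit{Introduction to the Modern Theory of Dynamical
Systems.} Cambridge University Press.

Ko K., Friedman H. (1982). Computational complexity of real functions.
\textit{Theoret. Comput. Sci.} 20.

Moore C. (1990). Unpredictability and undecidability in dynamical systems.
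\textit{Phys. Rev. Lett.} 64.

Moser J. (1973). \textit{Stable and Random Motions in Dynamical Systems.} Princeton
University Press.

Pouly A., Gra\c{c}a D.\,S. (2016). Computational complexity of solving polynomial
differential equations over unbounded domains. \textit{Theoret. Comput. Sci.} 626.

Reif J.\,H., Tate S.\,R. (1993). The complexity of $N$-body simulation. \textit{ICALP},
LNCS 700.

Sitnikov K. (1960). The existence of oscillatory motions in the three-body problem.
\textit{Soviet Phys. Dokl.} 5.

Vasiliev N.\,N., Pavlov D.\,A. (2017a). The computational complexity of the initial
value problem for the three body problem. arXiv:1704.08762.

Vasiliev N.\,N., Pavlov D.\,A. (2017b). Are numerical theories irreplaceable? A
computational complexity analysis. arXiv:1709.03939.

Wa\.zewski T. (1947). Sur un principe topologique de l'examen de l'allure asymptotique
des int\'egrales des \'equations diff\'erentielles ordinaires. \textit{Ann. Soc. Polon.
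Math.} 20.

Wilber R.\,E. (1983). Randomness and the density of hard problems. \textit{FOCS}.

\endgroup

\end{document}
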